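# Double shuffle and Kashiwara-Vergne Lie algebras over an arbitrary ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneps constructed an injection of the double shuffle Lie algebra into the Kashiwara-Vergne Lie algebra over $\mathbb Q$, which is conjectured to be an isomorphism. We extend the injection to every commutative ring. There is exactly one obstruction, a linear form which occurs in weight $p-1$ when the ring has $p$-torsion. We then prove that the injection is not surjective in any positive characteristic. Its cokernel grows exponentially, even if one adds to the Kashiwara-Vergne equations the duality and hexagon relations and all stuffle relations with one factor of bounded depth. Surjectivity over $\mathbb Q$ remains open.

## §1. Definitions and main results

Let $R$ be a commutative ring and $A=R\langle x,y\rangle$. Let $\mathrm{Lie}=\bigoplus \mathrm{Lie}_n$ be the Lie subalgebra of $A$ generated by $x$ and $y$. It is obtained from the free Lie ring by extension of scalars. Hence a $\mathbb Z$-linear relation between the coefficients of all integral Lie polynomials also holds over $R$.

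We put $z=-x-y$ and write $(f|w)$ for the coefficient of a word $w$ in $f$. The *depth* of a word is its number of $y$'s. If $f$ has no constant term, we write
$$f=f_xx+f_yy=xf^x+yf^y .$$
Let $st(u,v)$ denote the usual stuffle product of two words ending in $y$, in which the blocks $x^{i-1}y$ and $x^{j-1}y$ may merge into $x^{i+j-1}y$.

**Definition 1.1.** For $n\ge 3$, let $\mathfrak{ds}_n(R)$ be the module of all $\tilde f\in \mathrm{Lie}_n$ such that $(\tilde f\,|\,st(u,v))=0$ whenever $u,v$ are nonempty words ending in $y$ which are not both powers of $y$.

For $f\in A$, let $D_f$ be the derivation $x\mapsto 0$, $y\mapsto [y,f]$. The *Poisson bracket* is
$$\{f,g\}=[f,g]+D_f(g)-D_g(f).$$
Let $tr:A\to TR=A/[A,A]$ be the projection onto cyclic words. Put $\nu(n)=p$ if $n$ is a power of a prime $p$, and $\nu(n)=1$ otherwise. Then
$$\tau_n=\frac1{\nu(n)}\,tr\bigl((x+y)^n-x^n-y^n\bigr)$$
has coprime integer coefficients. Indeed, a cyclic class consisting of $d>1$ words has coefficient $d/\nu(n)$.

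**Definition 1.2.** For $F,G\in\mathrm{Lie}_n$, let $D_{F,G}$ be the derivation $x\mapsto[x,G]$, $y\mapsto [y,F]$. For $n\ge3$, the module $\mathfrak{krv}_n(R)$ consists of those $D_{F,G}$ for which
$$[x,G]+[y,F]=0\qquad\text{and}\qquad tr(F_yy+G_xx)\in R\,\tau_n. \tag{1.1}$$
We put $\mathfrak{krv}(R)=\bigoplus_{n\ge3}\mathfrak{krv}_n(R)$.

Over $\mathbb Q$ these definitions give Racinet's double shuffle Lie algebra [R] and the part of weight $\ge 3$ of the Kashiwara-Vergne Lie algebra of [AT]. The main theorem of [S1] embeds the first into the second. Its proof uses a relation stated by Ecalle, which was later proved in [S2], [EF] and [K]. Ren [Re] found a short proof by comparing two antipodes, and obtained an embedding into the symmetric Kashiwara-Vergne algebra. Kawamura and Maesaka [KM] showed that the Kashiwara-Vergne equations amount to the double shuffle relations in which one stuffle factor has depth one. The embedding is conjectured to be an isomorphism, and this has been checked up to weight 29 [NW].

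All these results concern characteristic zero. The integral question has gained in interest since the Deligne-Drinfeld conjecture was proved by solving the pentagon equation modulo 2 (see [O], [ES]). Machide [M] has computed the double shuffle relations over $\mathbb F_2$ in low weight, and asks about other finite fields.

Our first result says exactly when the theorem of [S1] holds over $R$.

**Theorem 1.1.** *Let $R$ be a commutative ring and $n\ge3$. For $\tilde f\in\mathfrak{ds}_n(R)$, set*
$$f=\tilde f(x,-y),\qquad F=f(z,y),\qquad G=F-f .$$
*Put $e(\tilde f)=(f\,|\,(xy)^{n/2})$ if $n$ is even, and $e(\tilde f)=0$ if $n$ is odd.*

*i) If $e(\tilde f)=0$, then $D_{F,G}\in\mathfrak{krv}_n(R)$. If $e(\tilde f)\neq0$, no Lie polynomial $G'$ satisfies $[x,G']+[y,F]=0$.*

*ii) The form $e$ vanishes on $\mathfrak{ds}_n(R)$ unless $n+1$ is a prime $p$. In that case its image is $\{c\in R: pc=0\}$.*

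*iii) Let $\mathfrak{ds}^0_n(R)$ be the kernel of $e$. Then $\mathfrak{ds}^0(R)=\bigoplus_{n\ge3}\mathfrak{ds}^0_n(R)$ is closed under the Poisson bracket, and $\tilde f\mapsto D_{F,G}$ is an injective map of Lie algebras*
$$\mathfrak{ds}^0(R)\hookrightarrow\mathfrak{krv}(R). \tag{1.2}$$

Over $\mathbb Q$ this is the map of [S1], since $G$ is determined by $F$. Over a field of characteristic 2 or 3, the theorem of [S1] therefore holds in all weights. In characteristic $p\ge5$ it holds in every weight except $p-1$, where it holds precisely on a hyperplane.

Our second result concerns surjectivity. Let $a_n$ be the dimension in weight $n$ of the free Lie algebra on generators of weights $3,5,7,\dots$. Then $a_n\sim\rho^n/n$, where $\rho=1.3247\ldots$ satisfies $\rho^3=\rho+1$.

**Theorem 1.2.** *Let $p$ be a prime, $R=\mathbb F_p$ and $n\ge3$.*

*i) Put $q=p^2$ if $p$ is odd, and $q=8$ if $p=2$. The cokernel of (1.2) in weight $n+q$ has dimension at least*
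$$\dim\mathfrak{ds}^0_n(\mathbb F_p)-1-\log_pn\ \ge\ a_n-1-\log_p n .$$

*ii) Let $Q>1$ and $m\ge64$ be powers of $p$, and put $q=Qm$. Then $\mathfrak{krv}_{n+q}(\mathbb F_p)$ has a subspace of dimension at least $a_n-1-\log_pn$ with the following properties. It meets the image of (1.2) only in $0$. For each $D_{F,G}$ in it, the polynomial $h=F-G$ satisfies*
$$h(x,y)+h(y,x)=0,\qquad h(x,y)+h(y,z)+h(z,x)=0, \tag{1.3}$$
*and $\bigl(h(x,-y)\,|\,st(u,v)\bigr)=0$ for all nonempty words $u,v$ ending in $y$ such that $u$ has depth less than $Q$.*

**Corollary 1.3.** *Let $R\ne0$. The map (1.2) is an isomorphism if and only if the additive group of $R$ is torsion-free and (1.2) is an isomorphism over $\mathbb Q$. If $R$ has torsion, surjectivity fails in every sufficiently large weight.*

**Remark.** We do not decide the conjecture over $\mathbb Q$. Theorem 1.2 does restrict its possible proofs. Fix any depth $r$ and any integer $N\ge1$. The stuffle relations cannot all be obtained as $\mathbb Z[1/N]$-linear combinations of (1.1), (1.3) and the stuffle relations with one factor of depth $\le r$.

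In §2 we compute the harmonic coproduct of a Poisson bracket without dividing by any integer. Theorem 1.1 is proved in §3. In §4 we construct the elements of theorem 1.2, as brackets of double shuffle elements with certain coefficients of $(x+ty)^q$.

## §2. Special derivations and the harmonic coproduct

Call $f\in A$ *special* if $[x,f]\in[z,A]$. A *triple* is an element $a=(a_x,a_y,a_z)$ of $A^3$ such that
$$[x,a_x]+[y,a_y]+[z,a_z]=0 .$$
(For triples, the subscripts only label the components.) A triple defines a derivation $D_a:v\mapsto[v,a_v]$, for $v\in\{x,y,z\}$, and $a_y-a_x$ is special. For example, the first equation of (1.1) says that $(G,F,0)$ is a triple.

If $a$ and $b$ are triples, then $[D_a,D_b]=D_c$ for the triple
$$c_v=[a_v,b_v]+D_a(b_v)-D_b(a_v). \tag{2.1}$$
We call $a$ *symmetric* if the polynomial $f=a_y-a_x$ satisfies $a_{v'}-a_v=f(v,v')$ for all distinct $v,v'\in\{x,y,z\}$. Such an $f$ satisfies (1.3).

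**Lemma 2.1.** *With $f=a_y-a_x$ and $g=b_y-b_x$, we have $c_y-c_x=\{f,g\}$. If $a$ and $b$ are symmetric, so is $c$.*

**Proof.** We have $D_a=D_f+[\,\cdot\,,a_x]$ and $D_b=D_g+[\,\cdot\,,b_x]$. Therefore
$$c_y-c_x=[f,g]+[f,b_x]+[a_x,g]+D_f(g)+[g,a_x]-D_g(f)-[f,b_x]=\{f,g\}.$$
The same computation applies to any pair of generators $(v,v')$, which gives the second statement. $\diamondsuit$

Let $W=R\oplus Ay$. It is the free algebra on the elements $y_k=-x^{k-1}y$, $k\ge1$. With a central variable $s$, put
$$Y(s)=1+\sum_{k\ge1}y_ks^{-k}=1-(s-x)^{-1}y=(s-x)^{-1}(s+z). \tag{2.2}$$
The *harmonic coproduct* is the algebra map $\Delta:W\to W\otimes W$ with $\Delta Y=Y\otimes Y$. It is dual to the stuffle product of words in the $y_k$. Write
$$\Delta'w=\Delta w-w\otimes1-1\otimes w,\qquad \pi f=f_yy .$$
The sign in $y_k$ is chosen so that, for $\tilde f\in\mathrm{Lie}_n$ and $f=\tilde f(x,-y)$,
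$$\tilde f\in\mathfrak{ds}_n(R)\iff \Delta'(\pi f)\in R[y]\otimes R[y]. \tag{2.3}$$
The substitution $y\mapsto-y$ respects the Poisson bracket. From now on we identify $\tilde f$ with $f$, and take (2.3) as the meaning of $f\in\mathfrak{ds}_n(R)$.

Let $d_f=D_f+\mathrm{ad}(f)$. This derivation sends $x$ to $[f,x]$ and $y$ to $0$, so it preserves $W$.

**Lemma 2.2.** *i) If $f,g\in A$ have no constant term, then*
$$\pi\{f,g\}=d_f(\pi g)-d_g(\pi f)+[\pi g,\pi f], \tag{2.4}$$
$$tr\,\pi\{f,g\}=D_f(tr\,\pi g)-D_g(tr\,\pi f). \tag{2.5}$$

*ii) If $f$ is special, then $D_f(\tau_n)=0$.*

*iii) If $F,G\in\mathrm{Lie}_n$ with $n\ge 2$ and $f=F-G$, then $tr(F_yy+G_xx)=tr\,\pi f$.*

**Proof.** i) Consider the operator $g\mapsto fg+D_f(g)=d_f(g)+gf$. It preserves $Ax$. On $A/Ax\simeq W$ it induces $w\mapsto d_f(w)+w\,\pi f$. Antisymmetrizing in $f$ and $g$ gives (2.4), and taking traces gives (2.5).

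ii) For any derivation $D$ we have
$$D\tau_n=\frac n{\nu(n)}\,tr\bigl((x+y)^{n-1}D(x+y)-x^{n-1}Dx-y^{n-1}Dy\bigr).$$
This holds over $\mathbb Z$, and hence over $R$ by linearity in $D$. For $D=D_f$ each term vanishes, since $D_f(x+y)=[y,f]\in[z,A]$.

iii) Since $tr\,F=tr\,f=0$, we have $tr(F_yy+G_xx)=tr(F-f_xx)=tr(f_yy)$. $\diamondsuit$

It follows from lemmas 2.1 and 2.2 that $\mathfrak{krv}(R)$ is a Lie algebra, and that $D_{F,G}\mapsto F-G$ carries its bracket to the Poisson bracket. This map is injective: if $F=G$, then $[z,F]=0$, and so $F=0$.

Let $T$ be the automorphism of $A[s]$ given by $x\mapsto x-s$, $y\mapsto y$. It fixes every Lie polynomial without linear term. It preserves $W[s]$, and it commutes with $\Delta$ because $T(Y(t))=Y(t+s)$. If $Tf=f$ and $f$ has no constant term, put
$$f^+=T(f_yy),\qquad f^-=T(f^yy).$$
Then $f\equiv f^+$ modulo $A[s](x-s)$, and $A[s]=W[s]\oplus A[s](x-s)$. Consequently
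$$f=\sum_k w_kx^k\ \text{ with } w_k\in W\quad\Longrightarrow\quad f^+=\sum_k w_ks^k. \tag{2.6}$$

**Proposition 2.3.** *If $f$ is special, has no constant term and satisfies $Tf=f$, then*
$$d_f(Y)=f^+Y-Yf^-.$$

**Proof.** Put $X=s-x$ and $Z=s+z$. These freely generate $A[s]$ over $R[s]$, and $y=X-Z$. Applying $T$ to the two decompositions of $f$ gives
$$f=f^++UX,\qquad fy=yf^-+XV,$$
with $U\in A[s]$ and $V\in A[s]y$. Since $Y=1-X^{-1}y$ and $d_f(X^{-1})=[f,X^{-1}]$, we obtain
$$d_f(Y)=-fX^{-1}y+X^{-1}fy=f^+Y-Yf^--P,$$
where $P=f^+-f^-+Uy-V$. This polynomial lies in $A[s]y$, so we can write $P=P_0(X-Z)$.

As $f$ is special, $[X,f]=[Z,f']$ for some $f'\in A$. Hence
$$XP=[X,f]+(f-XU)Z-Zf^-=Z(f'-f^-)+(f-f'-XU)Z .$$
No word on the right both begins and ends with $X$. On the left, such words add up to $XP_0X$. Thus $P=0$. $\diamondsuit$

For $r\ge1$, let $I_r$ be the two-sided ideal of $W\otimes W$ spanned by the $u\otimes v$ with both $u$ and $v$ of depth $\ge r$. Put $I_\infty=0$.

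We say that $f$ is *$r$-admissible* if it satisfies the hypotheses of proposition 2.3 and there is $\beta_f\in R[y]\otimes R[y]$ with
$$\Delta'(f_yy)\equiv\Delta'(f^yy)\equiv\beta_f\pmod{I_r}.$$
The next statement is an integral and truncated form of Racinet's coderivation argument [R].

**Proposition 2.4.** *Let $1\le r\le\infty$. If $f$ and $g$ are $r$-admissible, then $\Delta'(\pi\{f,g\})\in I_r$.*

**Proof.** We work modulo $I_r$. Since $T$ preserves depth and fixes $y$, we have $\Delta'f^\pm\equiv\beta_f$. Let $\delta=d_f\otimes1+1\otimes d_f$. Applying $\Delta$ to proposition 2.3 shows that
$$\Delta(d_fw)\equiv\delta(\Delta w)+[\beta_f,\Delta w]$$
for $w=y_k$. Both sides are derivations along $\Delta$, so this holds for all $w\in W$.

Write $\hat f=\pi f\otimes1+1\otimes\pi f$, and define $\hat g$ in the same way. The map $\delta$ preserves $I_r$ and kills $\beta_g$, and $\beta_f$ commutes with $\beta_g$. Therefore
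$$\Delta'(d_f\pi g)\equiv[\beta_f,\hat g],\qquad \Delta'(d_g\pi f)\equiv[\beta_g,\hat f],\qquad \Delta'[\pi g,\pi f]\equiv[\hat g,\beta_f]+[\beta_g,\hat f].$$
These terms cancel in (2.4). $\diamondsuit$

## §3. Proof of theorem 1.1

Fix $f\in\mathfrak{ds}_n(R)$ and write $e=e(f)$. Since $\Delta$ is coassociative and cocommutative, $\Delta'(\pi f)$ is a symmetric 2-cocycle of the additive formal group, homogeneous of degree $n$. By Lazard's lemma [L], every such cocycle over a commutative ring is a multiple of
$$C_n(\xi,\eta)=\frac{(\xi+\eta)^n-\xi^n-\eta^n}{\nu(n)}.$$
So there is $\kappa\in R$ with
$$\Delta'(\pi f)=-\kappa\, C_n(y\otimes1,1\otimes y). \tag{3.1}$$

**Proposition 3.1.** *We have $tr\,\pi f=\kappa\tau_n$. In particular, if $n$ is even, then $e=\frac{2}{\nu(n)}\kappa$.*

**Proof.** We first show that every primitive element $g$ of degree $n$ in $W$, with coefficients in any abelian group, satisfies
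$$tr\,g=(g|y^n)\;tr\bigl((x+y)^n-x^n\bigr). \tag{3.2}$$
Over $\mathbb Q$, the primitive elements form the free Lie algebra on the coefficients of $\log Y$. The trace kills brackets, and by (2.2),
$$tr\log Y=-\sum_{k\ge1}\frac{tr\bigl((x+y)^k-x^k\bigr)}{k\,s^k}.$$
This proves (3.2) over $\mathbb Q$, and hence over $\mathbb Z$.

Hazewinkel [H] proved that the stuffle algebra over $\mathbb Z$ is a polynomial ring. Its group of indecomposables in degree $n$ is therefore free of finite rank. A primitive element with coefficients in an abelian group $M$ is a homomorphism from this group to $M$. So it is an $M$-linear combination of integral primitive elements, and (3.2) follows in general.

Now embed the additive group of $R$ in a divisible group $M$, and choose $c\in M$ with $\nu(n)c=\kappa$. By (3.1), $g=\pi f+cy^n$ is primitive. Then (3.2) gives $tr\,\pi f=\kappa\tau_n$.

For the last statement, note that the cyclic class of $(xy)^{n/2}$ has two words, only one of which ends in $y$. $\diamondsuit$

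Let $\theta$ be the involution of $A$ which exchanges $x$ and $z$ and fixes $y$, so that $F=\theta f$. Put
$$\Lambda=[x,f]+[z,\theta f]\in\mathrm{Lie}_{n+1}.$$
The next proposition follows Ren's comparison of antipodes [Re]. We keep the error term, which vanishes in characteristic zero.

**Proposition 3.2.** *We have $f_y-\theta(f^y)=-e\,y^{n-1}$. When $\Lambda$ is written in the letters $x$ and $z$, every word of length $n+1$ which begins with $x$ and ends with $z$ has coefficient $-e$.*

**Proof.** The antipode $S$ of $W$ sends $Y$ to $Y^{-1}=1+(s+z)^{-1}y$. Thus $S(x^{k-1}y)=(-1)^kz^{k-1}y$. If $anti$ denotes reversal of words, it follows that
$$S(wy)=(-1)^n\,\theta\bigl(anti(w)\bigr)\,y$$
for every word $w$ of length $n-1$. As $f$ is a Lie polynomial, $anti(f_y)=(-1)^{n-1}f^y$. Hence $S(\pi f)=-\theta(f^y)y$.

On the other hand, the antipode axiom and (3.1) give
$$S(\pi f)+\pi f=\kappa\,C_n(-y,y)=-e\,y^n ,$$
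for either parity of $n$. This proves the first statement.

In the letters $x,z$, the words of $f$ ending in $z$ add up to $-f_yz$. The words of $\theta f$ beginning with $x$ add up to $-x\,\theta(f^y)$. So the words of $\Lambda$ which begin with $x$ and end with $z$ add up to
$$-x\bigl(f_y-\theta(f^y)\bigr)z=e\,xy^{n-1}z=-e\,x(x+z)^{n-1}z.$$
The last equality holds because either $n$ is even or $e=0$. $\diamondsuit$

**Proposition 3.3.** *If $e\ne0$, then $n+1$ is a prime $p$, and $pe=0$.*

**Proof.** Here $n$ is even, so $N=n+1$ is odd and at least 5. The Lie polynomial $\Lambda$ vanishes on shuffle products. Take the shuffle of $x^iz$ and $x^jz$, where $i,j\ge1$ and $i+j+2=N$. All its words begin with $x$ and end with $z$. Proposition 3.2 therefore gives
$$\binom Nk\,e=0\qquad(2\le k\le N-2). \tag{3.3}$$
In particular, $e$ has finite additive order. Let $p$ be a prime dividing this order. Then $p$ divides $\binom N2$, so $p\le N$.

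Let $p^a$ be the largest power of $p$ not exceeding $N$. By Lucas' theorem, $p$ does not divide $\binom N{p^a}$. So (3.3) forces $p^a=N-1$ or $p^a=N$.

*Suppose that $p^a=N-1$.* Then $p=2$ and $n=4k$ for some $k\ge1$. We use the following identity from [BBBL], in which $sh$ is the shuffle product:
$$\sum_{i=-k}^k(-1)^i\,sh\bigl((xy)^{k-i},(xy)^{k+i}\bigr)=4^k(x^2y^2)^k .$$
Pair it with an integral Lie polynomial and divide by 2. This gives a relation valid over $R$, namely
$$e=(-1)^k2^{2k-1}\bigl(f\,|\,(x^2y^2)^k\bigr).$$
The cyclic class of $(x^2y^2)^k$ has four words. The two which end in $y$ are $(x^2y^2)^k$ and $(yx^2y)^k$. The second is a palindrome of even length, so it has coefficient zero in every integral Lie polynomial, and hence in $f$. Proposition 3.1 now gives $(f\,|\,(x^2y^2)^k)=2e$. Thus $e$ is killed by the odd number $1-(-4)^k$, a contradiction.

*Suppose that $p^a=N$ with $a\ge2$.* The $p$-th shuffle power of $x^{N/p-1}z$ has all its coefficients divisible by $p!$. Its quotient by $p!$ is orthogonal to every integral Lie polynomial, and hence to $\Lambda$. By proposition 3.2, $e$ is killed by
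$$\frac{N!}{((N/p)!)^p\,p!}.$$
This integer has $p$-adic valuation $\frac{N-1}{p-1}-\frac{N-p}{p-1}-1=0$, again a contradiction.

So $N=p$. The order of $e$ is then a power of $p$ dividing $\binom p2$, and so equals $p$. $\diamondsuit$

The remaining case does occur. The element which shows this is the one used in [APS] to factorize the Jacobson element $(x+y)^p-x^p-y^p$.

**Proposition 3.4.** *For every prime $p\ge5$, the form $e$ is nonzero on $\mathfrak{ds}_{p-1}(\mathbb F_p)$.*

**Proof.** Put $n=p-1$. By the denominator estimate of [APS], there is a rational Drinfeld associator $\Phi$ with parameter 1 such that $\Phi_k$ is $p$-integral for $k<n$, and $p\Phi_n$ is $p$-integral. Here $\Phi_k$ is the part of degree $k$.

Let $f$ be the reduction of $p\Phi_n$ modulo $p$. It is also the reduction of $p(\log\Phi)_n$, so it is a Lie polynomial.

By Furusho's theorem [F], the series
$$\exp\Bigl(\sum_{k\ge2}(\Phi|x^{k-1}y)\frac{y^k}k\Bigr)\cdot\bigl(1+\pi(\Phi-1)\bigr)$$
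is group-like for $\Delta$. Its terms of degree less than $n$ are $p$-integral. Multiply its part of degree $n$ by $p$ and reduce modulo $p$. We obtain a primitive element of the form $\pi f+cy^n$. By (2.3), $f\in\mathfrak{ds}_n(\mathbb F_p)$.

Finally, every associator with parameter 1 satisfies $(\Phi|x^{n-1}y)=\pm B_n/(2\cdot n!)$ for even $n$ [D]. By the von Staudt-Clausen theorem, $(f|x^{n-1}y)\neq0$. Proposition 3.1 then gives $\kappa\ne0$ and $e\ne0$. $\diamondsuit$

For $p=5$ one may take
$$f=2[x,[x,[x,y]]]+3[y,[x,[x,y]]]+2[y,[y,[x,y]]],$$
for which $e=1$. This polynomial is recalled in [ES] as a solution of Drinfeld's equations modulo 5.

**Proof of theorem 1.1.** i) Suppose that $e=0$. By the triangularity of the Lyndon basis [Reu], the smallest word of a nonzero homogeneous Lie polynomial over any ring is a Lyndon word. In degree at least 2 and in the letters $x<z$, such a word begins with $x$ and ends with $z$. So proposition 3.2 gives $\Lambda=0$, and therefore
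$$[x,G]+[y,F]=-[z,F]-[x,f]=0 .$$
The trace condition follows from lemma 2.2 iii) and proposition 3.1.

Conversely, suppose that $[x,G']+[y,F]=0$ for a Lie polynomial $G'$, which we may take of degree $n$. Applying $\theta$ gives $\Lambda=[z,H]$, where $H=\theta G'-f+\theta f$ lies in $\mathrm{Lie}_n$. The coefficient of $x^nz$ in $\Lambda$ is then $-(H|x^n)=0$. Hence $e=0$.

ii) The vanishing statement and the inclusion of the image in $\{c:pc=0\}$ are proposition 3.3. For the opposite inclusion, normalize the element of proposition 3.4 so that $e=1$, lift it to an integral Lie polynomial, and multiply by any $c\in R$ with $pc=0$.

iii) Let $f\in\mathfrak{ds}_n^0(R)$. It is special by i). Proposition 3.2 gives $f^yy=\theta(f_yy)$. The involution $\theta$ preserves $W$ and fixes $y$. It commutes with $\Delta$, since $\theta Y(s)=Y(-s)^{-1}$. Hence $\Delta'(f^yy)=\Delta'(f_yy)$, and $f$ is $\infty$-admissible.

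By proposition 2.4 and (2.3), the Poisson bracket of two such elements lies in $\mathfrak{ds}(R)$. By proposition 3.1 and lemma 2.2 it satisfies $tr\,\pi\{f,g\}=0$, so it lies in $\mathfrak{ds}^0(R)$. Finally, (1.2) is inverse on its image to the injective Lie algebra map $D_{F,G}\mapsto F-G$. $\diamondsuit$

## §4. Proofs of theorem 1.2 and corollary 1.3

In this section $R=\mathbb F_p$ until the proof of the corollary, and $q>1$ is a power of $p$. With central variables $\xi,\eta$, put
$$\ell=\xi x+\eta y,\qquad \ell^q=\sum_{k=0}^qL_k\,\xi^{q-k}\eta^k .$$
Thus $L_k$ is the sum of all words of length $q$ and depth $k$.

Let $\mathcal S_d$ be the space of forms of degree $d$ in $\xi,\eta$. Since $[\ell,\ell^q]=0$, each linear form $\lambda$ on $\mathcal S_{q+1}$ gives a triple
$$b^\lambda=\bigl(\lambda(\xi\ell^q),\ \lambda(\eta\ell^q),\ 0\bigr).$$
We have
$$b^\lambda_y-b^\lambda_x=\sum_{k=0}^q\mu_kL_k,\qquad \mu_k=\lambda\bigl((\eta-\xi)\xi^{q-k}\eta^k\bigr), \tag{4.1}$$
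and the $\mu_k$ can be prescribed arbitrarily.

These derivations are the classical isospectral flows of the pencil $\ell$ (see [AvM]). Their components need not be Lie polynomials. In characteristic $p$, however, they preserve $\mathrm{Lie}$, and some of them normalize $\mathfrak{krv}$.

**Proposition 4.1.** *Let $Q>1$ be a power of $p$, and let $E$ be a linear combination of the $L_k$ with $0<k<q$ and $Q\mid k$. Let $\sigma\in\mathfrak{ds}_n^0(\mathbb F_p)$ and $h=\{\sigma,E\}$. Then $h=F-G$ for some $D_{F,G}\in\mathfrak{krv}_{n+q}(\mathbb F_p)$, and $\Delta'(\pi h)\in I_Q$.*

**Proof.** *Lie property.* For any derivation $D$ of $A$ we have
$$\mathrm{ad}(\ell^q)=\mathrm{ad}(\ell)^q,\qquad D(\ell^q)=\mathrm{ad}(\ell)^{q-1}(D\ell).$$
So $\mathrm{ad}(L_k)$ preserves $\mathrm{Lie}$, and $D(L_k)\in\mathrm{Lie}$ whenever $D$ preserves $\mathrm{Lie}$.

By theorem 1.1, there is a triple $a$ of Lie polynomials with $a_y-a_x=\sigma$. By (4.1), there is a triple $b=b^\lambda$ with $b_y-b_x=E$. The formulas above show that their bracket $c$, given by (2.1), consists of Lie polynomials. Put $F=c_y-c_z$ and $G=c_x-c_z$. Then $[x,G]+[y,F]=0$, and $F-G=h$ by lemma 2.1.

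*Trace.* Consider a cyclic word of length $q$ and depth $k$, where $p\mid k$. If it is not a $p$-th power, its $q$ rotations are distinct, and exactly $k$ of them end in $y$. Its coefficient in $tr\,\pi L_k$ is then zero.

Hence $tr\,\pi E$ is a combination of elements $tr(w^p)$, and these are killed by every derivation. Also, $D_E$ kills $tr\,\pi\sigma$, by proposition 3.1 and lemma 2.2 ii). So (2.5) gives $tr\,\pi h=0$, and $D_{F,G}\in\mathfrak{krv}(\mathbb F_p)$.

*Coproduct.* The polynomial $E$ is special. Since $T(\ell^q)=\ell^q-\xi^qs^q$, we have $TE=E$.

Put $\omega=Y-1$. The element $\pi L_k$ is the coefficient of $s^{-q}$ in $(-\omega)^k$. The series $\omega_1=\omega\otimes1$ and $\omega_2=1\otimes\omega$ commute, so for $Q\mid k$ and $k>0$,
$$\Delta(\omega^k)=\bigl(\omega_1^Q+\omega_2^Q+\omega_1^Q\omega_2^Q\bigr)^{k/Q}\equiv\omega_1^k+\omega_2^k\pmod{I_Q}.$$
Moreover $(L_k)^y=(L_k)_y$, since both are the sum of all words of length $q-1$ and depth $k-1$. So $E$ is $Q$-admissible with $\beta_E=0$. We saw in §3 that $\sigma$ is $\infty$-admissible. Proposition 2.4 now applies. $\diamondsuit$

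**Proposition 4.2.** *Keep these hypotheses, and suppose that $E\ne0$ and that the least index $a$ of an $L_k$ occurring in $E$ is not a power of $p$. Suppose also that $\sigma\ne0$ and*
$$(\sigma\,|\,y^kx^{n-k})=0\qquad\text{for } k=1,p,p^2,\dots,\quad k\le n. \tag{4.2}$$
*Then $\{\sigma,E\}\notin\mathfrak{ds}(\mathbb F_p)$.*

**Proof.** If $f\in\mathfrak{ds}(\mathbb F_p)$, then $\Delta'f^+=\Delta'(\pi f)$ does not depend on $s$. So the coefficient of every positive power of $s$ in $f^+$ is primitive. We show that this fails for $h=\{\sigma,E\}$.

Let $ws^j$ be the term of highest degree of $\sigma^+$. The Lyndon argument of §3, with $y<x$, shows that $\sigma$ contains a word ending in $x$. By (2.6) we have $j\ge1$, so $w$ is primitive.

If $w$ were a multiple of $y^k$, then $k$ would be a power of $p$, and (2.6) would contradict (4.2). Thus $w\notin\mathbb F_p[y]$. It follows that $[y^i,w]\neq0$ for all $i\ge1$.

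By (2.6), the term of highest degree of $E^+$ is $\mu_ay^as^{q-a}$, where $\mu_a\neq0$ and $q-a\ge1$. The automorphism $T$ commutes with $d_\sigma$ and $d_E$, so (2.4) gives
$$h^+=d_\sigma(E^+)-d_E(\sigma^+)+[E^+,\sigma^+].$$
Only the last term contributes to the coefficient of $s^{q-a+j}$, which is therefore $\mu_a[y^a,w]$. We have
$$\Delta'[y^a,w]=\sum_{0<i<a}\binom ai\Bigl([y^i,w]\otimes y^{a-i}+y^{a-i}\otimes[y^i,w]\Bigr).$$
As $a$ is not a power of $p$, there is an $i$ with $0<i<a$ and $\binom ai\neq0$ in $\mathbb F_p$. The commutators in this sum contain no pure power of $y$. So the part whose second factor is $y^{a-i}$ equals $\binom ai[y^i,w]\otimes y^{a-i}$, which is nonzero. $\diamondsuit$

To obtain (1.3), we need $E$ to come from a symmetric triple.

**Lemma 4.3.** *Let $Q>1$ and $m\ge64$ be powers of $p$, and let $q=Qm$. There is a linear form $\lambda$ on $\mathcal S_{q+1}$ such that $b^\lambda$ is symmetric and $E=\sum_{0<k<q}\mu_kL_k$ satisfies the hypotheses of propositions 4.1 and 4.2.*

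**Proof.** Write $\xi=t_x-t_z$ and $\eta=t_y-t_z$. The symmetric group $S_3$ acts on $\mathcal S_{q+1}$ by permuting $t_x,t_y,t_z$. We have
$$\ell=t_xx+t_yy+t_zz,\qquad b^\lambda_{v'}-b^\lambda_v=\lambda\bigl((t_{v'}-t_v)\ell^q\bigr).$$
Since $\ell$ is unchanged when the letters and the $t_v$ are permuted simultaneously, $b^\lambda$ is symmetric whenever $\lambda$ is $S_3$-invariant.

Let $\mathcal Z\subset\mathcal S_{q+1}$ be the span of the forms
$$\xi\eta(\eta-\xi)\,g_1\,g_2^Q,\qquad g_1\in\mathcal S_{Q-2},\quad g_2\in\mathcal S_{m-1}.$$
It is stable under $S_3$. It contains $(\eta-\xi)\xi^{q-k}\eta^k$ whenever $Q\nmid k$. So if $\lambda$ vanishes on $\mathcal Z$, then $\mu_k=0$ for $Q\nmid k$.

We claim that the invariant linear forms vanishing on $\mathcal Z$ form a space of dimension at least $N=\lfloor m/6\rfloor$. To prove this we may extend scalars to $\overline{\mathbb F}_p$. For $\alpha\neq0,1$, let $\lambda_\alpha(g)$ be the coefficient of $(t-\alpha)^{Q-1}$ in the Taylor expansion of
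$$\frac{g(1,t)}{t(t-1)}$$
at $\alpha$. This form vanishes on $\mathcal Z$. Indeed, $g_2(1,t)^Q$ is constant modulo $(t-\alpha)^Q$, and $g_1(1,t)$ has degree at most $Q-2$.

The group $S_3$ acts faithfully on the projective line, so we can choose $\alpha_1,\dots,\alpha_N$ in distinct free orbits. The $6N$ translates of the $\lambda_{\alpha_i}$ are nonzero forms on the jets of length $Q$ at $6N$ distinct points. As $6NQ\le q$, Hermite interpolation shows that they are linearly independent on $\mathcal S_{q+1}$. Their $N$ orbit sums prove the claim.

The map $\lambda\mapsto E$ has a kernel of dimension 3. We thus obtain a space of polynomials $E$ of dimension at least $N-3$. The least indices $a$ of its nonzero elements take at least $N-3$ distinct values. Exactly $\log_pm$ of the positive multiples of $Q$ below $q$ are powers of $p$, and $N-3>\log_2m$ for $m\ge64$. So one of these least indices is not a power of $p$. $\diamondsuit$

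**Proof of theorem 1.2.** We use three facts about the rational Grothendieck-Teichmüller Lie algebra $\mathfrak{grt}_1$.

- Its part of weight $n$ has dimension at least $a_n$ [B].
- Its elements satisfy the double shuffle condition (2.3) [F].
- Its elements $\sigma$ satisfy (1.3) and $[y,\sigma(x,y)]+[z,\sigma(x,z)]=0$ [D]. Equivalently, $(0,\sigma(x,y),\sigma(x,z))$ is a symmetric triple.

The integral Lie polynomials of weight $n$ in $\mathfrak{grt}_1$ form a direct summand of the module of all integral Lie polynomials of that weight. The form $e$ vanishes on them by theorem 1.1 ii). Reducing modulo $p$, we obtain a subspace $\Gamma_n\subset\mathfrak{ds}^0_n(\mathbb F_p)$ of dimension at least $a_n$, whose elements come from symmetric triples.

i) Take $Q=p$. Take $E=L_{2p}$ if $p$ is odd, and $E=L_6$ if $p=2$. There are at most $1+\log_pn$ conditions in (4.2). On the subspace of $\mathfrak{ds}^0_n(\mathbb F_p)$ which they define, propositions 4.1 and 4.2 show that $\sigma\mapsto\{\sigma,E\}$ induces an injection into the cokernel of (1.2).

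ii) Take $\lambda$ and $E$ from lemma 4.3. Consider the elements $h=\{\sigma,E\}$, where $\sigma\in\Gamma_n$ satisfies (4.2). By propositions 4.1 and 4.2, they give a subspace of $\mathfrak{krv}_{n+q}(\mathbb F_p)$ of the required dimension which meets the image of (1.2) only in $0$. The relation $\Delta'(\pi h)\in I_Q$ is the statement about stuffle products.

The definition of the Poisson bracket gives $\{\sigma,x^q\}=\{\sigma,y^q\}=0$. Hence $h=\{\sigma,b^\lambda_y-b^\lambda_x\}$. By lemma 2.1, $h$ comes from a symmetric triple, and so satisfies (1.3). $\diamondsuit$

**Proof of corollary 1.3.** Suppose that $c\in R$ has prime order $p$. In every sufficiently large weight, theorem 1.2 i) gives an element of $\mathfrak{krv}(\mathbb F_p)$ which violates a stuffle relation. Lift its components $F,G$ to integral Lie polynomials and multiply them by $c$. The result lies in $\mathfrak{krv}(R)$ and violates the same relation.

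Now suppose that $R$ is torsion-free, and hence flat over $\mathbb Z$. In each weight, both sides of (1.2) are kernels of linear maps defined over $\mathbb Z$. So (1.2) over $R$ is obtained from (1.2) over $\mathbb Z$ by tensoring with $R$.

The cokernel over $\mathbb Z$ is torsion-free, since an integral Lie polynomial lies in $\mathfrak{ds}^0(\mathbb Z)$ as soon as a nonzero multiple of it does. It is thus free in each weight. It vanishes after tensoring with $R$ if and only if it vanishes after tensoring with $\mathbb Q$. $\diamondsuit$
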